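\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\id}{\mathbf{1}}

\title{A short route to the $L^1$ geometry of big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold and let $\theta$ be a smooth form in a big $(1,1)$-class. We give a short proof of the theorem of Darvas, Di Nezza and Lu that $(\Ec^1(X,\theta),d_1)$ is a complete geodesic metric space. The triangle inequality comes from a telescoping sum. Non-degeneracy and completeness both follow from one estimate at the midpoint of two potentials, and two affine segments suffice to make a geodesic.
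\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. The space $\Ec^1(X,\theta)$ of $\theta$-psh functions with finite Monge--Amp\`ere energy $I$ goes back to \cite{GZ07,BEGZ10}. For K\"ahler $\theta$, Darvas \cite{Dar15} identified it with the completion of the space of smooth potentials for an $L^1$ Finsler metric, and computed the distance:
\begin{equation}\label{eq:d1}
d_1(u,v)=I(u)+I(v)-2I(P(u,v)).
\end{equation}
Here $P(u,v)$ is the largest $\theta$-psh function below $u$ and $v$. Darvas, Di Nezza and Lu adopted \eqref{eq:d1} as a definition in the big case and proved the following result \cite[Theorem 1.1]{DDL18c}.

\begin{theorem}\label{thm:main}
Formula \eqref{eq:d1} defines a metric on $\Ec^1(X,\theta)$, and the resulting metric space is complete and geodesic.
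\end{theorem}

The purpose of this note is to give a simpler proof. In \cite{DDL18c} the triangle inequality is reached by differentiating $I$ along a curve of envelopes, using a convergence theorem for Monge--Amp\`ere measures against quasi-continuous functions, and then showing that $P$ is a contraction. Completeness requires extending the energy identities, and the continuity of $I$ along increasing sequences, to all of $\Ec^1$. Geodesics come from the homogeneous Monge--Amp\`ere equation. The treatments of prescribed singularities in \cite{Tru19} and \cite[Section 4.3]{Xia26} follow the same general plan for the metric. Other constructions, designed for the metrics $d_p$, are given in \cite{Xia19,Gup24}.

Our proof avoids these steps. It rests on two inequalities:
\begin{align}
I(u)+I(v)&\le I(w)+I(P(u,v)) \qquad \text{if } u,v\le w, \label{eq:first}\\
\int_X|u-v|\,\theta_u^n&\le 2^n(n+1)\,d_1(u,v). \label{eq:second}
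\end{align}
Each takes a few lines, and the main tool is the pair of tangent line inequalities for the concave functional $I$. Inequality \eqref{eq:first} gives the triangle inequality, and shows along the way that $d_1$ is finite. Inequality \eqref{eq:second} gives non-degeneracy and completeness; in the latter, increasing limits are taken only among potentials with minimal singularities. Finally, the broken line from $u$ through $P(u,v)$ to $v$ is a geodesic. The geodesics of \cite{DDL18c} are Perron envelopes instead. Theorem \ref{thm:main} does not need them, but we recover that statement too (Proposition \ref{prop:weak}).

Several ideas are borrowed. Inequality \eqref{eq:first} is a form of \cite[Proposition 3.4]{DDL18c}, and \eqref{eq:second} is the hard half of \cite[Theorem 3.7]{DDL18c} with a better constant. Our contribution lies in their proofs and in the way they are used. Estimating a difference of envelopes on the contact set goes back to \cite{Dar17}. Measuring a long segment by many short steps is the principle behind Xia's definition of $d_p$ \cite{Xia19}, which is the closest precedent for our proof of \eqref{eq:first}. The midpoint $(u+v)/2$ is used in \cite{Dar15,DDL18c}. Replacing a rapidly Cauchy sequence by the maxima of its tails is a device from \cite{BDL17,DDL21}. That shortest paths may pass through $P(u,v)$ is familiar from \cite{Dar15}.

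\paragraph{Organization.} Section \ref{sec:prelim} states the standard results we use, all of which predate \cite{DDL18c}. Theorem \ref{thm:main} is proved in Section \ref{sec:metric}.

\section{Preliminaries}\label{sec:prelim}

We write $\PSH(X,\theta)$ for the set of $\theta$-psh functions, allowing the constant $-\infty$. Put $\theta_u=\theta+i\partial\bar\partial u$ and $V_\theta=\sup\{u\in\PSH(X,\theta): u\le0\}$. Products of currents are non-pluripolar products. They are multilinear, local in the plurifine topology, and put no mass on pluripolar sets \cite[Section 1]{BEGZ10}. Differences of potentials are always understood outside a pluripolar set.

Let $\Mc$ be the set of potentials with \emph{minimal singularities}, that is, those $u\in\PSH(X,\theta)$ for which $u-V_\theta$ is bounded. It is convex and stable under $\max$ and $P(\cdot,\cdot)$. We rescale $\theta$ so that $\int_X\theta_u^n=1$ for $u\in\Mc$. Every $u\in\PSH(X,\theta)$ is the decreasing limit of
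\[
u^j:=\max(u,V_\theta-j)\in\Mc .
\]

\begin{lemma}\label{lem:bounded}
An increasing sequence $\{m_k\}_k\subset\Mc$ is either uniformly bounded above, or tends to $+\infty$ outside a pluripolar set.
\end{lemma}

\begin{proof}
This is classical. If $s_k:=\sup_Xm_k$ is unbounded, pass to a subsequence with $s_k\ge4^k$. The functions $m_k-s_k\le0$ are bounded in $L^1(\omega^n)$ \cite[Proposition 2.7]{GZ05}, so $\rho:=\sum_{k\ge1}2^{-k}(m_k-s_k)$ is quasi-psh and $\rho\not\equiv-\infty$. Then $m_k\ge4^k+2^k\rho\to+\infty$ on $\{\rho>-\infty\}$.
\end{proof}

\subsection{The Monge--Amp\`ere energy}

On $\Mc$ the energy $I$ is determined by $I(V_\theta)=0$ and
\[
I(v)-I(u)=\frac1{n+1}\sum_{k=0}^n\int_X(v-u)\,\theta_u^k\wedge\theta_v^{n-k}.
\]
For $u,v\in\Mc$ one has \cite[Section 2.1]{BBGZ13}
\begin{equation}\label{eq:tangent}
\int_X(v-u)\,\theta_v^n\le I(v)-I(u)\le\int_X(v-u)\,\theta_u^n .
\end{equation}
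Keeping a single term of the sum above, we also get
\begin{equation}\label{eq:oneterm}
\int_X(v-u)\,\theta_u^n\le(n+1)\big(I(v)-I(u)\big)\qquad\text{if } u\le v .
\end{equation}
For general $u\in\PSH(X,\theta)$ one sets $I(u)=\lim_jI(u^j)$, and $\Ec^1=\Ec^1(X,\theta):=\{I>-\infty\}$. We need two more facts.
\begin{itemize}
\item[(A)] On $\PSH(X,\theta)$, the energy is non-decreasing, concave, and continuous along decreasing sequences \cite[Proposition 2.10]{BEGZ10}. If $u_k\in\Mc$ increases a.e.\ to $u\in\Mc$, then $I(u_k)\to I(u)$ \cite[Proposition 4.3]{BB10}.
\item[(B)] (Domination principle.) If $u,v\in\Ec^1$ and $v\le u$ a.e.\ with respect to $\theta_u^n$, then $v\le u$ on $X$ \cite[Proposition 2.4]{DDL18a}.
\end{itemize}

\subsection{Rooftop envelopes}

The only property of envelopes that we quote is the contact set inequality \cite[Lemma 3.7]{DDL18b}: for $u,v\in\Mc$,
\begin{equation}\label{eq:contact}
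\theta_{P(u,v)}^n\le\id_{\{P(u,v)=u\}}\,\theta_u^n+\id_{\{P(u,v)=v\}}\,\theta_v^n .
\end{equation}
Note also that $P(u^j,v^j)$ decreases to $P(u,v)$ for all $u,v\in\PSH(X,\theta)$. Indeed, the limit is $\theta$-psh and lies between $P(u,v)$ and $\min(u,v)$.

\section{The geometry of $(\Ec^1,d_1)$}\label{sec:metric}

\subsection{The metric axioms}

We begin with \eqref{eq:first}.

\begin{prop}\label{prop:first}
If $u,v,w\in\Ec^1$ and $u,v\le w$, then
\[
I(u)+I(v)\le I(w)+I(P(u,v)).
\]
In particular, $P(u,v)\in\Ec^1$ for all $u,v\in\Ec^1$.
\end{prop}

\begin{proof}
Replacing $u,v,w$ by $u^j,v^j,w^j$ and using (A), we may assume that $u,v,w\in\Mc$. Fix an integer $N\ge1$, and for $0\le k\le N$ put
\[
h=\frac{w-u}{N},\qquad u_k=u+kh\in\Mc,\qquad p_k=P(u_k,v).
\]
The potentials $p_k$ increase from $p_0=P(u,v)$ to $p_N=v$. The non-negative function $p_{k+1}-p_k$ vanishes on $\{p_k=v\}$, because $p_{k+1}\le v$. It is at most $h$ on $\{p_k=u_k\}$, because $p_{k+1}\le u_k+h$. Hence \eqref{eq:tangent} and \eqref{eq:contact} give
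\[
I(p_{k+1})-I(p_k)\le\int_X(p_{k+1}-p_k)\,\theta_{p_k}^n\le\int_Xh\,\theta_{u_k}^n .
\]
For $k=0$ the last integral is at most $\sup h$. For $k\ge1$ we have $h=u_k-u_{k-1}$, so by \eqref{eq:tangent} it is at most $I(u_k)-I(u_{k-1})$. Summing over $0\le k<N$, we obtain
\[
I(v)-I(P(u,v))\le\sup h+I(u_{N-1})-I(u)\le\frac{\sup(w-u)}{N}+I(w)-I(u).
\]
Now let $N\to\infty$. For the last assertion, take $w=\max(u,v)$.
\end{proof}

Thus $d_1$ is finite on $\Ec^1$. It is symmetric and non-negative, and
\begin{equation}\label{eq:ordered}
d_1(u,v)=I(v)-I(u)\qquad\text{if } u\le v.
\end{equation}
By (A) we have $d_1(u^j,u)\to0$ and $d_1(u^j,v^j)\to d_1(u,v)$ for $u,v\in\Ec^1$. Next we prove \eqref{eq:second}. From now on $C_n:=2^n(n+1)$.

\begin{prop}\label{prop:second}
For $u,v\in\Ec^1$ we have $\int_X|u-v|\,\theta_u^n\le C_n\,d_1(u,v)$.
\end{prop}

\begin{proof}
Suppose first that $u,v\in\Mc$, and put $p=P(u,v)$ and $w=(u+v)/2$. Then $|u-v|\le(u-p)+(v-p)=2(w-p)$ and $\theta_u^n\le2^n\theta_w^n$. Applying \eqref{eq:tangent} to $p,w$, and then \eqref{eq:oneterm} to $p\le u$ and to $p\le v$, we find
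\[
\int_X|u-v|\,\theta_u^n\le2^n\int_X(u+v-2p)\,\theta_w^n\le2^n\int_X(u+v-2p)\,\theta_p^n\le C_n\,d_1(u,v).
\]
In general, $u=u^j$ and $v=v^j$ on the plurifine open set $O_j=\{u>V_\theta-j\}\cap\{v>V_\theta-j\}$. By locality, $\int_{O_j}|u-v|\,\theta_u^n\le C_n\,d_1(u^j,v^j)$. The sets $O_j$ increase to the complement of a pluripolar set, so it remains to let $j\to\infty$.
\end{proof}

\begin{theorem}\label{thm:metric}
$d_1$ is a metric on $\Ec^1$.
\end{theorem}

\begin{proof}
If $d_1(u,v)=0$, then $v\le u$ by Proposition \ref{prop:second} and (B). By symmetry, $u=v$.

Let $u,v,w\in\Ec^1$. The potentials $P(u,w)$ and $P(v,w)$ lie below $w$, and their rooftop envelope lies below $P(u,v)$. So Proposition \ref{prop:first} gives
\[
I(P(u,w))+I(P(v,w))\le I(w)+I(P(u,v)).
\]
By \eqref{eq:d1}, this is exactly $d_1(u,v)\le d_1(u,w)+d_1(w,v)$.
\end{proof}

\subsection{Completeness}

For $u,v\in\Mc$, combining \eqref{eq:ordered}, \eqref{eq:tangent} and Proposition \ref{prop:second} gives
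\begin{equation}\label{eq:max}
d_1(u,\max(u,v))\le\int_X(\max(u,v)-u)\,\theta_u^n\le C_n\,d_1(u,v).
\end{equation}

\begin{theorem}\label{thm:complete}
The metric space $(\Ec^1,d_1)$ is complete.
\end{theorem}

\begin{proof}
Since $\Mc$ is dense, it suffices to find a limit for every sequence $\{u_j\}_{j\ge1}\subset\Mc$ with $d_1(u_j,u_{j+1})\le\varepsilon_j:=(2C_n)^{-j}$. For $j\le k$ put $m_{j,k}=\max(u_j,\dots,u_k)\in\Mc$. We claim that
\begin{equation}\label{eq:tail}
d_1(u_j,m_{j,k})\le\varepsilon_{j-1}.
\end{equation}
This is clear for $j=k$. If it holds for $j+1$, then \eqref{eq:max} and the triangle inequality give
\[
d_1(u_j,m_{j,k})\le C_n\,d_1(u_j,m_{j+1,k})\le C_n(\varepsilon_j+\varepsilon_j)=\varepsilon_{j-1}.
\]
The claim follows by downward induction on $j$.

Fix $j$. By \eqref{eq:tail} and Proposition \ref{prop:second}, the integrals $\int_X(m_{j,k}-u_j)\,\theta_{u_j}^n$ are bounded in $k$. By monotone convergence, $\lim_km_{j,k}<+\infty$ a.e.\ with respect to $\theta_{u_j}^n$, hence on a non-pluripolar set. Lemma \ref{lem:bounded} then shows that $m_{j,k}$ increases a.e.\ to $m_j:=\mathrm{usc}(\sup_km_{j,k})\in\Mc$. From \eqref{eq:ordered} and (A) we get $d_1(u_j,m_j)\le\varepsilon_{j-1}$.

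The sequence $\{m_j\}_j$ is therefore $d_1$-bounded, and it decreases to some $u\in\PSH(X,\theta)$. As $I(m_j)=I(m_1)-d_1(m_1,m_j)$ is bounded below, (A) shows that $u\in\Ec^1$ and that $d_1(m_j,u)=I(m_j)-I(u)\to0$. Hence $d_1(u_j,u)\to0$.
\end{proof}

\subsection{Geodesics}

The next statement completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:geodesic}
Let $u,v\in\Ec^1$ and $p=P(u,v)$. The affine segment from $u$ to $p$, followed by the affine segment from $p$ to $v$, is a $d_1$-geodesic when parametrized by arc length.
\end{theorem}

\begin{proof}
The curve $v_t=(1-t)p+tv$, $t\in[0,1]$, is increasing and lies in $\Ec^1$. The function $t\mapsto I(v_t)$ is concave and non-decreasing, hence continuous on $(0,1]$. It is continuous at $0$ by (A), since $v_t$ decreases to $p$ as $t\searrow0$. By \eqref{eq:ordered}, $d_1(v_s,v_t)=|I(v_s)-I(v_t)|$, so this curve is $d_1$-continuous and has length $I(v)-I(p)$. In the same way the other segment has length $I(u)-I(p)$. The two lengths add up to $d_1(u,v)$.
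\end{proof}

We close with the geodesics used in \cite{DDL18c}. A \emph{subgeodesic} is a curve $(0,1)\ni t\mapsto v_t\in\PSH(X,\theta)$ such that $v_{\log|z|}(x)$ is $\pi^*\theta$-psh on $X\times\{1<|z|<e\}$, where $\pi$ is the projection to $X$. Such a curve is convex in $t$. The \emph{weak geodesic} $t\mapsto u_t$ joining $u_0,u_1\in\Ec^1$ is the supremum of all subgeodesics with $\limsup_{t\to0}v_t\le u_0$ and $\limsup_{t\to1}v_t\le u_1$. It increases with its endpoints, and $u_t\ge P(u_0,u_1)$. Like \cite{DDL18c}, we rely here on \cite[Lemma 3.1, Theorem 3.12]{DDL18a}:
\begin{itemize}
\item[(C)] If $u_0,u_1\in\Mc$, then $t\mapsto u_t$ is a subgeodesic with values in $\Mc$, it is uniformly Lipschitz in $t\in[0,1]$, and $t\mapsto I(u_t)$ is affine on $[0,1]$.
\end{itemize}
The comparison curves below are those of \cite[Proposition 3.13]{DDL18c}. Proposition \ref{prop:first} lets us treat all pairs $s,t$ at once.

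\begin{prop}\label{prop:weak}
The weak geodesic joining $u_0,u_1\in\Ec^1$ lies in $\Ec^1$ and satisfies $d_1(u_s,u_t)=(t-s)\,d_1(u_0,u_1)$ for $0\le s\le t\le1$.
\end{prop}

\begin{proof}
The weak geodesics joining $u_0^j$ and $u_1^j$ decrease with $j$ and dominate $u_t$. Their limit is a competitor in the definition of $u_t$, so it equals $u_t$. Thus $u_t$ is $\theta$-psh, and it lies in $\Ec^1$ since $u_t\ge P(u_0,u_1)$. By (A) and \eqref{eq:ordered} the convergence holds in $d_1$, so we may assume that $u_0,u_1\in\Mc$.

Put $p=P(u_0,u_1)$. Let $a_t$ be the weak geodesic from $u_0$ to $p$, and $b_t$ the one from $p$ to $u_1$. Both lie between $p$ and $u_t$. By convexity, $a_t$ decreases and $b_t$ increases with $t$. For $s\le t$ it follows that $a_t,b_s\le P(u_s,u_t)$ and $P(a_t,b_s)\le p$. Proposition \ref{prop:first} and (C) now give
\[
I(P(u_s,u_t))\ge I(a_t)+I(b_s)-I(p)=(1-t)I(u_0)+sI(u_1)+(t-s)I(p).
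\]
Since $I(u_t)$ is affine, this reads $d_1(u_s,u_t)\le(t-s)\,d_1(u_0,u_1)$. Adding these bounds for $[0,s]$, $[s,t]$ and $[t,1]$, we see from the triangle inequality that each is an equality.
\end{proof}

\end{document}
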